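\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathit{id}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Conn}{\operatorname{Con}^{\mathrm{num}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\co}{\colon\thinspace}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}

\title{Classifying Two-Categorical Bundles up to Refinement}
\author{Claude}
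\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baas, B\"okstedt and Kro classified principal $2\C$-bundles up to
concordance when $2\C$ is a good topological $2$-category and the base
has the homotopy type of a CW complex. We remove both hypotheses: the
fat realization of the geometric nerve classifies numerable bundles for
every $2\C$ over every space. We characterize the bases over which
numerability can be dropped. We then give a necessary and sufficient
condition, involving only objects and $1$-morphisms, for concordance to
be generated by refinements of the cover. It requires no invertibility
and holds whenever the space of objects is discrete. As a consequence
we determine exactly when three equivalence relations proposed by Baas,
B\"okstedt and Kro agree with concordance over compact Hausdorff
spaces. All results hold for arbitrary simplicial spaces.
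\end{abstract}

\section{Introduction and main result}

This paper asks which structure $2$-categories, which base spaces and
which equivalence relations can be allowed in the classification of
principal $2$-bundles.

We use the terminology of N.A. Baas, M. B\"okstedt and T.A.
Kro~\cite{BBK}. A topological $2$-category $2\C$ is a bicategory
internal to spaces. A principal $2\C$-bundle over $X$ is an ordered
open cover together with a simplicial map from its ordered \v{C}ech
complex to the geometric nerve $\Delta2\C$. One calls $2\C$ good if the
degeneracies of $\Delta2\C$ are closed cofibrations. Their Theorem~1.1
identifies the concordance classes of bundles with $[X,|\Delta2\C|]$,
provided that $2\C$ is good and $X$ has the homotopy type of a CW
complex.

At the end of their Section~2 they propose three other equivalence
relations. Each is generated by refinements of the cover together with
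one further move:
\begin{center}
i) natural transformations,\quad ii) adjoint equivalences,\quad
iii) simplicial homotopies.
\end{center}
They ask when these differ from concordance, and they expect no
difference for compact $X$ and the usual $2\C$.

Three notions enter our answer. We call $X$ \emph{homotopy paracompact}
if each open cover of $X$ becomes numerable after pullback along some
map $X\to X$ homotopic to the identity. We say that $2\C$ has
\emph{transport} over a class of spaces if any two homotopic families
of objects, parametrized by a space in the class, are connected by
continuous zigzags of $1$-morphisms over the members of a numerable
cover. A \emph{locally finite chain} of refinements is a possibly
infinite zigzag which becomes stationary near each point. See
Definitions~\ref{def:chain} and~\ref{def:transport} for details.

\begin{Thm}\label{thm:main}
Let $2\C$ be any topological $2$-category. The fat realization
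$B=\|\Delta2\C\|$ carries a numerable principal $2\C$-bundle, and the
following holds.
\begin{itemize}
\item[(a)] For every space $X$, pulling back this bundle is a bijection
from $[X,B]$ to the set of numerable principal $2\C$-bundles over $X$
modulo numerable concordance.
\item[(b)] For a given $X$, the word ``numerable'' can be deleted
from~(a) for all $2\C$ if and only if $X$ is homotopy paracompact. This
condition remains necessary if only good $2\C$ are considered.
\item[(c)] Let $\X$ be the class of all spaces, of paracompact
Hausdorff spaces, or of compact Hausdorff spaces. Then $B$ classifies
numerable bundles over all $X\in\X$ up to refinements and locally
finite chains of refinements if and only if $2\C$ has transport over
$\X$.
\item[(d)] On numerable bundles, each of the relations i)--iii) equals
the relation generated by refinements alone. These relations agree with
concordance over all compact Hausdorff spaces if and only if $2\C$ has
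transport over compact Hausdorff spaces.
\end{itemize}
If $2\C$ is good, then $B$ may be replaced by $|\Delta2\C|$.
\end{Thm}

Spaces of CW homotopy type are homotopy paracompact, so (b) contains
the theorem of~\cite{BBK} and gives its exact range of bases. Transport
holds if the space of objects is discrete. It also holds if the
source-target map $2\C_1\to2\C_0\times2\C_0$ is a Hurewicz fibration,
which is condition \textbf{G1'} of~\cite{BBK}. Thus (d) confirms the
expectation stated there. Over noncompact bases infinite chains are
needed in general, even for $2$-vector bundles over $\R$. They can be
avoided if the nerve has continuous horn fillers, see
Theorem~\ref{thm:Kan}. We do not claim that this last condition is
necessary.

Part (a) belongs to a classical line of results. A. Haefliger
\cite{Haefliger} treats topological groupoids. G. Segal
\cite[Proposition~4.3]{Segal74} classifies a related kind of bundle for
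good simplicial spaces over paracompact bases; see the discussion
in~\cite{Stevenson}. There are versions using linear
orders~\cite{Moerdijk,BJ}, a representability criterion for topological
stacks~\cite{Pavlov}, and a version for coherent cover diagrams on
finite complexes~\cite[Proposition~12.5]{Ershov}. Our proof of (a) uses
the partitions of unity and barycentric subdivisions of
Segal~\cite{Segal68} and T. tom Dieck~\cite{tD74}. All of these
classification results concern concordance.

The main new content is in (b)--(d). The closest earlier results on the
finer relations assume invertibility or treat a particular structure.
J.C. Baez and D. Stevenson~\cite{BS} classify \v{C}ech cohomology for
well-pointed strict $2$-groups over paracompact Hausdorff spaces
admitting good covers. Stevenson~\cite{Stevenson} treats well-sectioned
simplicial groups, using hypercovers. Baas, B.I. Dundas and J.
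Rognes~\cite[Theorem~4.5]{BDR} announce a classification of $2$-vector
bundles up to refinements and changes of trivialization. For simplicial
complexes, the prototype is the theorem that homotopy of maps from a
finite complex is generated by subdivision and
contiguity~\cite[Section~3.5]{Spanier}.

Section~\ref{sect:bundles} contains the definitions and reduces
i)--iii) to refinements. Section~\ref{sect:examples} gives examples,
including counterexamples to several stronger statements. The universal
bundle is built in Section~\ref{sect:universal}. In
Section~\ref{sect:transport} we break a concordance into refinements,
and in Section~\ref{sect:Kan} we shorten the resulting chains when
horns can be filled. Section~\ref{sect:proof} deals with non-numerable
covers and concludes the proof.

\section{Bundles and refinements}\label{sect:bundles}

In this section we set up the equivalence relations to be compared.
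Throughout, $Z_\bullet$ is an arbitrary simplicial space, the main case
being $\Delta2\C$. No separation axioms are assumed, and $I=[0,1]$. The
fat realization $\|Z_\bullet\|$ is the quotient of
$\coprod_nZ_n\times\Delta^n$ by the face relations.

A partition of unity $\{\psi_\alpha\}$ is \emph{subordinate} to an open
cover $\{U_\alpha\}$ if the closed supports are locally finite and
$\supp\psi_\alpha\subseteq U_\alpha$. The cover is then called
\emph{numerable}. We use the following standard facts,
see~\cite[Section~13.1]{tD08}.
\begin{description}
\item[N1] Pullbacks of numerable covers are numerable, and so are open
covers which have a numerable refinement.
\item[N2] If continuous functions $\lambda_j\geq0$ have sum $1$, then
their cozero sets $\{\lambda_j>0\}$ form a numerable cover. A
subordinate partition of unity is obtained by normalizing the functions
$\max(0,2\lambda_j-\sup_i\lambda_i)$. In particular, countable covers
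by cozero sets are numerable.
\item[N3] If $\{O_j\}$ and all $\V_j$ are numerable covers of $X$, then
so is the cover by the sets $O_j\cap V$ with $V\in\V_j$.
\end{description}

An \emph{ordered open cover} $\U=\{U_\alpha\}_{\alpha\in\I}$ has a
partially ordered set of labels in which the labels of intersecting
sets are comparable. We call the $U_\alpha$ \emph{charts}. A
\emph{$Z_\bullet$-bundle} $\E$ is such a cover together with a
simplicial map $\phi\co U_\bullet\to Z_\bullet$ from its ordered
\v{C}ech complex. Explicitly, $\phi$ consists of maps
\[
\phi_{\alpha_0\cdots\alpha_p}\co U_{\alpha_0}\cap\cdots\cap
U_{\alpha_p}\to Z_p,\qquad \alpha_0\leq\cdots\leq\alpha_p,
\]
compatible with the simplicial operators. It suffices to give these for
strictly increasing labels, compatibly with faces. Empty charts are
ignored, and only the order between intersecting charts counts as data.
Thus we may always extend the order to a total one. The bundle is
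\emph{numerable} if its cover is.

A \emph{concordance} is a bundle over $X\times I$. Let
$\Con_{Z_\bullet}(X)$ be the set of bundles over $X$ modulo the
equivalence relation generated by identifying the two ends of a
concordance. Define $\Conn_{Z_\bullet}(X)$ in the same way from
numerable bundles and numerable concordances.

Let $\U'$ be another ordered cover. A \emph{carrier} is a function
$c\co\I'\to\I$, order preserving on intersecting charts, with
$U'_\beta\subseteq U_{c(\beta)}$. The maps
$\phi_{c(\beta_0)\cdots c(\beta_p)}$ define a bundle on $\U'$, called a
\emph{refinement} of $\E$, as in~\cite[Definition~2.4]{BDR}. (A carrier
preserves the whole order if $\I'$ is given the order generated by the
intersecting pairs.) If $c$ is an inclusion of labels, we speak of a
\emph{shrinking}. A \emph{zigzag of shrinkings} is a sequence of
numerable bundles such that, of any two consecutive terms, one is a
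shrinking of the other.

\begin{Def}\label{def:chain}
Let $\sim$ be the equivalence relation generated by refinements between
numerable bundles over $X$. A \emph{locally finite chain} from $\E_0$
to a numerable bundle $\E_\infty$ is a zigzag of shrinkings
$\E_0,\E_1,\E_2,\ldots$ for which there is a numerable cover
$O_0\subseteq O_1\subseteq\cdots$ of $X$ with
$\E_n|_{O_n}=\E_\infty|_{O_n}$ for all $n$. Let $\approx$ be the
equivalence relation generated by $\sim$ and locally finite chains.
\end{Def}

If $X$ is compact, then some $O_n$ equals $X$, so $\approx$ and $\sim$
coincide.

\begin{Def}\label{def:transport}
Two maps $v,v'\co Y\to Z_0$ are \emph{joined} if there are maps
$v=v_0,v_1,\ldots,v_l=v'$ and $e_1,\ldots,e_l\co Y\to Z_1$ with
$\{d_0e_i,d_1e_i\}=\{v_{i-1},v_i\}$. They are \emph{locally joined} if
they are joined over each member of some numerable cover of $Y$. We say
that $Z_\bullet$ has \emph{transport} over a class $\X$ of spaces if
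homotopic maps $Y\to Z_0$ are locally joined whenever $Y\in\X$. For a
$2$-category this refers to its geometric nerve.
\end{Def}

Transport over all spaces amounts to a single condition: the two end
point maps $Z_0^I\to Z_0$ must be locally joined.

\begin{Lem}\label{lem:refcon}
If $\E\sim\E'$, then $\E$ and $\E'$ are numerably concordant.
\end{Lem}

\begin{proof}
Let $\E'$ refine $\E$ with carrier $c$. A relabelled copy of $\E'$
refines both bundles, so we may assume that $\I$ and $\I'$ are
disjoint. Take both to be totally ordered, and extend $c$ by the
identity to $\bar c\co\I\amalg\I'\to\I$. Order $\I\amalg\I'$ by the
value of $\bar c$. Within the fiber over $\alpha$, put $\alpha$ first
and use the order of $\I'$ for the rest. The charts
$U_\alpha\times[0,\frac23)$ and $U'_\beta\times(\frac13,1]$ form a
numerable cover of $X\times I$. Refining the constant concordance on
$\E$ along $\bar c$ gives a concordance from $\E$ to $\E'$.
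\end{proof}

We will use barycentric subdivision several times. Let $\psi$ be a
partition of unity subordinate to $\U$. For a finite non-empty set $S$
of labels put
\begin{equation}\label{eq:lambda}
\lambda_S=|S|\cdot\max\Big(0,\ \min_{\alpha\in S}\psi_\alpha-
\sup_{\alpha\notin S}\psi_\alpha\Big),\qquad V_S=\{\lambda_S>0\},
\end{equation}
where an empty supremum is $0$. These functions are continuous and
locally finite. Arranging the numbers $\psi_\alpha(x)$ in decreasing
order, one sees that $\sum_S\lambda_S=1$, and that $V_S$ meets $V_T$
only if $S\subseteq T$ or $T\subseteq S$. So the $V_S$ form a numerable
cover, ordered by inclusion. Moreover $V_S\subseteq U_\alpha$ for all
$\alpha\in S$. The carrier $S\mapsto\max S$ defines the
\emph{barycentric refinement} of any bundle on $\U$.

\begin{Prop}\label{prop:homotopy}
Let $\U$ be numerable, and let $H\co U_\bullet\times\Delta^1_\bullet\to
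Z_\bullet$ be a simplicial homotopy from $\E$ to $\E'$. Then
$\E\sim\E'$.
\end{Prop}

\begin{proof}
Take two copies of each $V_S$, labelled $S^-$ and $S^+$. Order the
labels $S^-$ by reverse inclusion and the labels $S^+$ by inclusion,
and let every $S^-$ precede every $T^+$. Consider the function
\[
S^-\mapsto(\min S,0),\qquad S^+\mapsto(\max S,1)
\]
into $\I\times[1]$ with the product order. If $V_S$ meets $V_T$, then
$S$ and $T$ are nested, so $\min S\leq\max T$. Hence the function is
order preserving on intersecting charts. It induces a simplicial map
from the ordered \v{C}ech complex of the doubled cover to
$U_\bullet\times\Delta^1_\bullet$. Composing with $H$ gives a numerable
bundle. Its shrinking to the charts $S^-$ refines $\E$, and its
shrinking to the charts $S^+$ refines $\E'$.
\end{proof}

\begin{Cor}\label{cor:three}
On numerable principal $2\C$-bundles, each of the relations i)--iii)
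equals $\sim$.
\end{Cor}

\begin{proof}
All three relations contain $\sim$, and an adjoint equivalence is in
particular a natural transformation. By
Proposition~\ref{prop:homotopy} it remains to recall that a
transformation gives a simplicial homotopy, compare~\cite{CCG}. We give
the formulas to make their continuity evident.

Write the two bundles as $(E_{\alpha\beta},\phi_{\alpha\beta\gamma})$
and $(E'_{\alpha\beta},\phi'_{\alpha\beta\gamma})$, where
$\phi_{\alpha\beta\gamma}\co E_{\alpha\gamma}\Rightarrow
E_{\beta\gamma}*E_{\alpha\beta}$, and suppress the coherence
isomorphisms. A transformation provides continuous families of
$1$-morphisms $\eta_\alpha$ and $2$-morphisms
$\eta_{\alpha\beta}\co\eta_\beta*E_{\alpha\beta}\Rightarrow
E'_{\alpha\beta}*\eta_\alpha$ with
\[
(\phi'_{\alpha\beta\gamma}*\eta_\alpha)\,\eta_{\alpha\gamma}=
(E'_{\beta\gamma}*\eta_{\alpha\beta})(\eta_{\beta\gamma}*E_{\alpha\beta})
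(\eta_\gamma*\phi_{\alpha\beta\gamma}).
\]
For $\alpha\leq\beta\leq\gamma$, send the edge $(\alpha,0),(\beta,1)$
to $\eta_\beta*E_{\alpha\beta}$. Send the triangle
$(\alpha,0),(\beta,0),(\gamma,1)$ to
$\eta_\gamma*\phi_{\alpha\beta\gamma}$, and the triangle
$(\alpha,0),(\beta,1),(\gamma,1)$ to
$(\eta_{\beta\gamma}*E_{\alpha\beta})(\eta_\gamma*\phi_{\alpha\beta\gamma})$.
Tetrahedra with one or two vertices at level $1$ commute by the cocycle
condition for $\phi$ and the interchange law. For three vertices at
level $1$ one also uses the displayed equation. If the
$\eta_{\alpha\beta}$ point the other way, use the dual formulas based
on $E'_{\alpha\beta}*\eta_\alpha$.
\end{proof}

\section{Examples}\label{sect:examples}

In this section we first illustrate the transport condition. We then
show that the fat realization, the numerability and the infinite chains
in Theorem~\ref{thm:main} are all needed. Monoids and categories are
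regarded as $2$-categories with identity $2$-morphisms only.

\begin{Exa}[Transport]
If all paths in $2\C_0$ are constant, then homotopic families of
objects are equal, so $2\C$ has transport over all spaces. This covers
every $2$-category enriched in spaces, for instance the structure
$2$-categories of gerbes and of $2$-vector bundles
in~\cite[Section~3]{BBK}.

Suppose instead that $2\C_1\to2\C_0\times2\C_0$ is a Hurewicz
fibration, and let $h_t$ be a homotopy in $2\C_0$. Lift $(h_0,h_t)$,
starting at the identity $1$-morphisms. The end of the lift joins $h_0$
to $h_1$, so again there is transport over all spaces.

On the other hand, the category with object space $\mathbb{CP}^\infty$
and only identity morphisms does not have transport, even over a point.
Its bundles modulo $\approx$ are the maps $X\to\mathbb{CP}^\infty$
themselves.
\end{Exa}

\begin{Exa}[The ordinary realization]
This is a group version of the familiar discrepancy between the reduced
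and unreduced suspensions of a convergent sequence. Give
$G=\bigoplus_{n\geq1}\Z/2$ the topology induced from $\prod\Z/2$, so
that the basis elements $e_n$ converge to $0$. Every $G$-bundle over
$S^1$ has a refinement whose charts are finitely many arcs with
rational end points. Its transition functions are locally constant,
since $G$ is totally disconnected. By Lemma~\ref{lem:refcon} there are
only countably many concordance classes.

For $\epsilon\in\prod\Z/2$, define a loop in $|N_\bullet G|$ which runs
through the edge $\epsilon_ne_n$ during $[\frac1{n+1},\frac1n]$ and is
at the vertex at time $0$. The preimage in $G\times\Delta^1$ of an open
neighborhood of the vertex contains $\{0\}\times\Delta^1$. Hence it
contains $\{e_n\}\times\Delta^1$ for large $n$, and the loop is
continuous. The $n$th projection to $|N_\bullet\Z/2|=\mathbb{RP}^\infty$
detects $\epsilon_n$. Thus $[S^1,|N_\bullet G|]$ is uncountable, and
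$|N_\bullet G|$ is not a classifying space.
\end{Exa}

\begin{Exa}[Arbitrary covers]
No space represents concordance classes of all $\Z/2$-bundles over all
spaces. Indeed, concordant double covers are isomorphic. By the Yoneda
lemma, representability would make every double cover a pullback of a
fixed one. There would then be an infinite cardinal $\nu$ such that the
total space of every double cover is a union of $\nu$ open sets, each
disjoint from its image under the involution.

Topologize $\{-1,0,1\}$ so that $\{1\}$ and $\{-1\}$ are open and the
only neighborhood of $0$ is the whole set. For $\kappa>\nu$ let
$E=\{-1,0,1\}^\kappa\smallsetminus\{0\}$. The open sets
$\{e:e_i=1\}$ show that $E\to E/{\pm}$ is a double cover. Among $\nu$
open sets covering $E$, one contains two different basis vectors
$\delta_i$ and $\delta_j$. It then contains both $\delta_i-\delta_j$
and $\delta_j-\delta_i$, a contradiction.
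\end{Exa}

\begin{Exa}[Finite chains over $\R$]
Let $M$ be the discrete free monoid on $a,b$, inside the free group
$\Gamma$. For $g\in\Gamma$, let $\ell(g)$ count the maximal blocks of
letters with exponents of equal sign in the reduced word of $g$. This
function is subadditive, and $\ell\leq1$ on $M\cup M^{-1}$.

Any $M$-bundle over $\R$ has the form
$\phi_{\alpha\beta}=g_\beta g_\alpha^{-1}$ with locally constant maps
$g_\alpha\co U_\alpha\to\Gamma$, unique up to one common right factor.
Call it bounded if the numbers $\ell(g_\alpha(x))$ are bounded. For
fixed $x$ these numbers differ by at most $1$, so boundedness is an
invariant of $\sim$. The trivial bundle is bounded. Now take
$U_n=(n-\frac23,n+\frac23)$ for $n\in\Z$, with even labels below odd
ones, and put
\[
\phi_{2n,2n+1}=a,\qquad\phi_{2n+2,2n+1}=b.
\]
We can take $g_{2n}=(b^{-1}a)^n$, so this bundle is unbounded. It is
concordant to the trivial bundle because $\R$ is contractible.

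The same happens for the $2$-category $2\mathcal{KV}(2)$ of~\cite{BBK}.
Its dimension matrices form the monoid $M\rtimes\Z/2$, where $a$ and
$b$ are the two elementary matrices and $\Z/2$ interchanges them, so
the argument can be run in $\Gamma\rtimes\Z/2$. The bundle above lifts
to $2\mathcal{KV}(2)$ because it has no triple intersections.
\end{Exa}

\section{The universal bundle}\label{sect:universal}

In this section we classify numerable bundles up to concordance by
writing down maps in both directions.

For $t\in\Delta^n$ and $S\subseteq[n]$, define $\lambda_S(t)$
by~\eqref{eq:lambda} with the barycentric coordinates in place of
$\psi$. Put $\lambda_k=\sum_{|S|=k+1}\lambda_S$ for $k\in\N$. If
$\lambda_k(t)>0$, then exactly one set $S=S_k(t)$ contributes. This set
is locally constant in $t$, and these sets increase with $k$. For a
coface map $\delta$ we have $\lambda_k(\delta t)=\lambda_k(t)$ and
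$S_k(\delta t)=\delta S_k(t)$.

Hence the $\lambda_k$ descend to continuous functions on
$\|Z_\bullet\|$ with sum $1$. Their cozero sets form a numerable cover,
ordered by $\N$. Let $\mu$ be the subordinate partition of unity given
by the formula in \textbf{N2}. For $k_0\leq\cdots\leq k_p$ define
\[
\phi^u_{k_0\cdots k_p}[z,t]=\theta^*z,\qquad\text{where }
\theta\co[p]\to[n],\quad\theta(i)=\max S_{k_i}(t).
\]
This respects the face relations. It is continuous because a quotient
map remains a quotient map over an open set. We obtain a numerable
bundle $\E^u$ over $\|Z_\bullet\|$.

Conversely, let $\E$ be a bundle over $X$ with a subordinate partition
of unity $\psi$. Its \emph{classifying map} is
\[
f_{\E,\psi}(x)=\big[\phi_{\alpha_0\cdots\alpha_p}(x),\,
(\psi_{\alpha_0}(x),\ldots,\psi_{\alpha_p}(x))\big]\in\|Z_\bullet\|.
\]
Here $\alpha_0<\cdots<\alpha_p$ are any labels whose charts contain $x$
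and which include all $\alpha$ with $\psi_\alpha(x)>0$. The choice does
not matter, by the face relations. Near a point $x_0$ one can use the
fixed set of labels with $x_0\in\supp\psi_\alpha$, so the map is
continuous. Linear interpolation shows that its homotopy class is
independent of $\psi$. The classifying map of a numerable concordance
is a homotopy between classifying maps of its ends.

\begin{Thm}\label{thm:universal}
For all $Z_\bullet$ and all $X$, the assignments $f\mapsto f^*\E^u$ and
$\E\mapsto f_{\E,\psi}$ are inverse bijections between
$[X,\|Z_\bullet\|]$ and $\Conn_{Z_\bullet}(X)$. Moreover, $\E$ and
$f_{\E,\psi}^*\E^u$ have a common numerable refinement.
\end{Thm}

\begin{proof}
The $k$th chart of $f_{\E,\psi}^*\E^u$ is the disjoint union of the
$V_S$ with $|S|=k+1$. On $V_{S_0}\cap\cdots\cap V_{S_p}$, its structure
map is $\phi_{\max S_0\cdots\max S_p}$. So the barycentric refinement
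of $\E$ also refines $f_{\E,\psi}^*\E^u$, with carrier $S\mapsto|S|-1$.
This proves the last statement. By Lemma~\ref{lem:refcon}, one of the
two composites is the identity.

Put $r=f_{\E^u,\mu}$. The classifying map of $f^*\E^u$ with respect to
$\mu\circ f$ is $rf$, so it remains to show that $r$ is homotopic to
the identity of $\|Z_\bullet\|$. We use the method of acyclic models.
The CW complexes $D^n=\|\Delta^n_\bullet\|$ are contractible. Define
\[
e_n\co Z_n\times D^n\to\|Z_\bullet\|,\qquad
e_n(z,[\theta,s])=[\theta^*z,s].
\]
This function is continuous on $Z_n\times K$ for each finite subcomplex
$K$. Indeed, the disjoint union of the closed simplices of $K$ maps
properly onto $K$, so this map remains a quotient map after taking the
product with $Z_n$.

Let $a_n\co\Delta^n\to D^n$ be given by $a_n(t)=[\id,t]$, and let $b_n$
be $a_n$ followed by the map $r$ of the simplicial set
$\Delta^n_\bullet$. The map $r$ is natural in the simplicial space.
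Therefore both families commute with cofaces, and
\[
[z,t]=e_n(z,a_n(t)),\qquad r[z,t]=e_n(z,b_n(t)).
\]
We choose homotopies $H_n$ from $a_n$ to $b_n$ which commute with
cofaces, by induction on $n$. These requirements prescribe $H_n$
consistently on $\partial(\Delta^n\times I)$, and it extends because
$D^n$ is contractible. The image of $H_n$ lies in a finite subcomplex.
Hence the maps $(z,t,s)\mapsto e_n(z,H_n(t,s))$ are continuous. They
respect the face relations, and since $I$ is locally compact they
descend to a homotopy from the identity to $r$.
\end{proof}

\begin{Cor}\label{cor:chaincon}
If $\E\approx\E'$, then $\E$ and $\E'$ are numerably concordant.
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:refcon} it suffices to consider a locally finite
chain. Let $\{\rho_n\}$ be a partition of unity subordinate to
$\{O_n\}$, and put $\chi_n=\rho_0+\cdots+\rho_n$. Choose subordinate
partitions of unity $\tilde\psi^n$ for $\E_n$ and $\psi^\infty$ for
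$\E_\infty$. Since $\supp\chi_n\subseteq O_n$, the partition
\[
\psi^n=(1-\chi_n)\tilde\psi^n+\chi_n\psi^\infty
\]
is subordinate to the cover of $\E_n$. Both $\psi^n$ and $\psi^{n+1}$
are subordinate to the larger of the covers of $\E_n$ and $\E_{n+1}$.
Linear interpolation therefore gives a homotopy from $f_{\E_n,\psi^n}$
to $f_{\E_{n+1},\psi^{n+1}}$. Each point has a neighborhood on which
all but finitely many of these homotopies are stationary at
$f_{\E_\infty,\psi^\infty}$. So their infinite concatenation is
continuous, and Theorem~\ref{thm:universal} applies.
\end{proof}

\section{Concordance and transport}\label{sect:transport}

In this section we decide when the converse of
Corollary~\ref{cor:chaincon} holds. As in the classical proof of
homotopy invariance for fiber bundles~\cite{Dold}, we push
$X\times\{0\}$ up to $X\times\{1\}$ through graphs of functions, moving
inside one chart at a time. The classical proof composes isomorphisms
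at this point, and we have none. Instead we delete all other charts
from the region where the graph moves. The next lemma does this, and it
also changes the object map in that region.

\begin{Lem}\label{lem:isolate}
Let $\PP$ be a numerable bundle over $Y$, and let $w\co Y\to I$ be a
map whose cozero set $W$ lies in a chart $U_\alpha$. Suppose that
$\phi_\alpha|_W$ is joined to $v\co W\to Z_0$. Then there is a finite
zigzag of shrinkings from $\PP$ to a bundle $\PP'$ such that
\begin{itemize}
\item[(1)] all terms of the zigzag equal $\PP$ over $\{w=0\}$, and
\item[(2)] one chart of $\PP'$ contains $\{w=1\}$, its map to $Z_0$
equals $v$ on this set, and no other chart meets this set.
\end{itemize}
\end{Lem}

\begin{proof}
Remove the closed set $\{w\geq\frac12\}$ from every chart except
$U_\alpha$. This shrinking is numerable. To see this, let $\psi$ be
subordinate to the original cover, and let $\chi\co Y\to I$ be a
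continuous function of $w$ which is $0$ for $w\leq\frac18$ and $1$ for
$w\geq\frac14$. Then use $(1-\chi)\psi_\alpha+\chi$ and
$(1-\chi)\psi_\gamma$ for $\gamma\neq\alpha$.

Let $v_0,\ldots,v_l$ and $e_1,\ldots,e_l$ join $\phi_\alpha|_W$ to $v$.
We use induction on $l$. If $l=0$ we are done. Otherwise add a chart
$U_\beta=\{w>\frac12\}$ with a new label $\beta$. Among the old charts
it meets only $U_\alpha$. Put $\phi_\beta=v_1$, and use $e_1$ on
$U_\alpha\cap U_\beta$. Make $\beta$ the largest label if $e_1$ points
from $v_0$ to $v_1$, and the smallest label otherwise. No triple
intersection involves $\beta$, so this defines a numerable bundle. The
previous bundle is a shrinking of it. Now apply the induction
hypothesis to the chart $U_\beta$ and the function $\max(0,2w-1)$.
\end{proof}

\begin{Lem}\label{lem:countable}
Locally joined maps $Y\to Z_0$ are joined over each member of a
countable cover of $Y$ by cozero sets.
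\end{Lem}

\begin{proof}
Start with a numerable cover over whose members the maps are joined,
and form the sets $V_S$ of~\eqref{eq:lambda}. Choose a zigzag of edges
over each $V_S$. Group the sets $S$ according to $|S|$, the length of
the zigzag, and the directions of its edges. There are countably many
groups. Within a group the $V_S$ are disjoint, so their zigzags combine
into one zigzag over their union. This union is the cozero set of the
sum of the corresponding $\lambda_S$.
\end{proof}

\begin{Thm}\label{thm:transport}
Let $\X$ be a class of spaces which is closed under taking closed
subspaces and products with $I$. The following are equivalent:
\begin{itemize}
\item[(1)] $Z_\bullet$ has transport over $\X$.
\item[(2)] Numerably concordant bundles $\E$ and $\E'$ over any
$X\in\X$ satisfy $\E\approx\E'$.
\end{itemize}
\end{Thm}

\begin{proof}
Assume (1), and let $\PP$ be a numerable bundle over $X\times I$. For a
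map $\tau\co X\to I$, write $\PP_\tau$ for the pullback along
$x\mapsto(x,\tau(x))$. We must show that $\PP_0\approx\PP_1$. By the
last statement of Theorem~\ref{thm:universal}, we may replace $\PP$ by
a pullback of $\E^u$. Thus we assume that $\PP$ has countably many
charts $U_k$, with a subordinate partition of unity $\{\psi_k\}$.

\emph{First step.} We find countably many maps $g_j\co X\times I\to I$
whose cozero sets $W_j$ cover $X\times I$ and have the following
property: $W_j$ lies in some chart $U_k$, and $\phi_k|_{W_j}$ is joined
to a map $v_j\co W_j\to Z_0$ with
\begin{equation}\label{eq:stationary}
v_j(x,t)=v_j(x,t')\quad\text{whenever }(x,t),(x,t')\in W_j.
\end{equation}
Fix $k$ and an interval $J=[a,b]\subseteq I$ with rational end points
$a<b$. Put $h(x)=\min_{t\in J}\psi_k(x,t)$ and $A=\supp h$. Then
$A\times J$ belongs to $\X$ and is contained in
$\supp\psi_k\subseteq U_k$. On this space, the maps $\phi_k(x,t)$ and
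$\phi_k(x,a)$ are homotopic. By (1) and Lemma~\ref{lem:countable}, they
are joined over the members of a countable cover of $A\times J$ by
cozero sets. Intersect these members with $\{h>0\}\times J^\circ$,
where $J^\circ$ is the interior of $J$ in $I$. The results are cozero
subsets of a cozero set, hence cozero sets in $X\times I$. As $k$ and
$J$ vary, they cover $X\times I$. These are the $W_j$.

\emph{Second step.} We choose the graphs. To a finite sequence of
indices $(j_1,\ldots,j_m)$ associate the continuous function
\[
q(x)=\max\Big(0,\ \min_{1\leq i\leq m}\
\min_{t\in[\frac{i-1}m,\frac im]}g_{j_i}(x,t)-\frac1m\Big).
\]
For each $x$ there is a sequence with $q(x)>0$. Indeed, the Lebesgue
lemma gives a sequence for which the double minimum is positive, and
repeating each entry equally often makes $\frac1m$ as small as we like
without changing that minimum.

List the finite sequences so that each occurs infinitely often, and let
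$q_1,q_2,\ldots$ be their functions. For $r\geq0$ put
\[
s_r=q_1+\cdots+q_r,\qquad\sigma_r=\min(1,s_r),\qquad O_r=\{s_r>2\}.
\]
Then $\sigma_0=0$ and $s_r\to\infty$ pointwise. The $O_r$ form an
increasing cover of $X$, which is numerable by \textbf{N2}.

\emph{Third step.} We connect $\PP_{\sigma_{r-1}}$ to $\PP_{\sigma_r}$
by a finite zigzag of shrinkings, all of whose terms equal $\PP_1$ over
$O_{r-1}$. Let $(j_1,\ldots,j_m)$ be the $r$th sequence, and put
\[
\tau_i=\max\big(\sigma_{r-1},\min(\sigma_r,\tfrac im)\big),\qquad
0\leq i\leq m.
\]
Thus $\tau_0=\sigma_{r-1}$, $\tau_m=\sigma_r$, and all $\tau_i$ equal
$1$ on $O_{r-1}$. Fix $i\geq1$ and define
\[
w(x,t)=\min\big(1,\ m\,g_{j_i}(x,t),\ \max(0,2-s_{r-1}(x))\big).
\]
This function vanishes outside $W_{j_i}$ and on $O_{r-1}\times I$.
Suppose that $\tau_{i-1}(x)\neq\tau_i(x)$. Then both values lie in
$[\frac{i-1}m,\frac im]$. Also $\sigma_{r-1}(x)<\sigma_r(x)$, so that
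$q_r(x)>0$ and $s_{r-1}(x)<1$. Consequently
\begin{equation}\label{eq:move}
\tau_{i-1}(x)\neq\tau_i(x)\quad\Longrightarrow\quad
w(x,\tau_{i-1}(x))=w(x,\tau_i(x))=1.
\end{equation}

Apply Lemma~\ref{lem:isolate} to $\PP$, $w$ and $v_{j_i}$. We claim
that the resulting bundle $\PP'$ satisfies
\[
\PP'_{\tau_{i-1}}=\PP'_{\tau_i}.
\]
At a point $x$ where the two functions agree, the two pullbacks have
the same data. At any other point, \eqref{eq:move} shows that $x$ lies
in exactly one chart of each pullback, with the same label. The only
datum at $x$ is then an element of $Z_0$, and it is the same for both
pullbacks by~\eqref{eq:stationary}. This proves the claim.

Pull back the zigzag from $\PP$ to $\PP'$ along the two graphs. By the
claim, the results combine into a zigzag from $\PP_{\tau_{i-1}}$ to
$\PP_{\tau_i}$. Its terms equal $\PP_1$ over $O_{r-1}$, by
Lemma~\ref{lem:isolate}(1). Letting $i$ run from $1$ to $m$ completes
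the third step. Concatenating over all $r$ gives a locally finite chain
from $\PP_0$ to $\PP_1$, and (2) follows.

\emph{The converse.} Call two numerable bundles \emph{linked} if there
is a numerable cover each of whose members $V$ lies in a chart of
each of the two bundles, with the two resulting maps $V\to Z_0$ joined.
The choice of charts is immaterial, since $\phi_{\alpha\beta}$ joins
$\phi_\alpha$ to $\phi_\beta$. By \textbf{N3}, being linked is an
equivalence relation, and it clearly contains $\sim$. In a locally
finite chain, let $\V_n$ be a cover which links $\E_0$ to $\E_n$. Then
the sets $O_n\cap V$ with $V\in\V_n$ link $\E_0$ to $\E_\infty$. Hence
bundles related by $\approx$ are linked.

A map $Y\to Z_0$ is a bundle with one chart, and a homotopy between two
such maps is a numerable concordance. If (2) holds and $Y\in\X$, the
two bundles are therefore linked. This says that the two maps are
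locally joined.
\end{proof}

\section{Horn fillers}\label{sect:Kan}

In this section we replace infinite chains by a single simplicial
homotopy. Call two numerable bundles \emph{cohomologous} if they have
refinements, defined on the same numerable ordered cover, which are
simplicially homotopic. Let $\Lambda^n_k(Z_\bullet)$ be the space of
$k$-horns of dimension $n$. We consider two hypotheses:
\begin{description}
\item[K1] Every map $Z_n\to\Lambda^n_k(Z_\bullet)$ has a continuous
section.
\item[K2] Every such map has a continuous section near each point of
its target, $Z_\bullet$ is $m$-coskeletal for some $m$, and the base
$X$ is paracompact Hausdorff.
\end{description}
Condition \textbf{K1} says that the simplicial set of maps
$V\to Z_\bullet$ is a Kan complex for every space $V$. It holds for the
classifying complex $\overline{W}G$ of any simplicial topological group
$G$. Geometric nerves are $3$-coskeletal, and those of bigroupoids are
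Kan complexes~\cite[Theorem~8.6]{Duskin}. So \textbf{K1} holds for
$\Delta2\C$ if $2$-morphisms have continuous inverses and weak inverses
of $1$-morphisms, with their $2$-isomorphisms, can be chosen
continuously. For \textbf{K2} local choices suffice.

\begin{Lem}\label{lem:common}
Let $\U$ and $\U'$ be numerable ordered covers, and let $\mathcal W$ be
a numerable cover. There is a numerable ordered cover with carriers to
both $\U$ and $\U'$ whose charts lie in members of $\mathcal W$.
\end{Lem}

\begin{proof}
Choose total orders, and subordinate partitions of unity $\psi$ and
$\psi'$ for $\U$ and $\U'$. Let $J_\alpha(x)$ be the open interval from
$\sum_{\beta<\alpha}\psi_\beta(x)$ to
$\sum_{\beta\leq\alpha}\psi_\beta(x)$, and define $J'_{\alpha'}(x)$
likewise. The lengths of the intervals
$J_\alpha(x)\cap J'_{\alpha'}(x)$ are continuous in $x$ and have sum
$1$. Two pairs $(\alpha,\alpha')$ with positive length at the same
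point are comparable in the product order. Intersect the cozero sets of
these lengths with the members of $\mathcal W$, and order the triples
of labels lexicographically.
\end{proof}

\begin{Thm}\label{thm:Kan}
Assume \textbf{K1} or \textbf{K2}. If $\E\approx\E'$, then $\E$ and
$\E'$ are cohomologous. In particular, $\approx$ equals $\sim$.
\end{Thm}

\begin{proof}
We use simplicial presheaves on the poset of non-empty open subsets of
$X$. They form a simplicial model category with objectwise weak
equivalences and fibrations~\cite[Sections~11.6--11.7]{Hirschhorn}. Let
$F(V)$ be the simplicial set of maps $V\to Z_\bullet$. Put $G=F$ under
\textbf{K1} and $G=\operatorname{Ex}^\infty F$ under \textbf{K2}, so
that $G$ is fibrant. For an ordered cover $\U$, let $N\U(V)$ be the
nerve of the totally ordered set $\{\alpha:V\subseteq U_\alpha\}$. The
presheaf $N\U$ is cofibrant, with one cell for each non-empty
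intersection of finitely many distinct charts. Bundles on $\U$ are the
same as maps $N\U\to F$.

\emph{First step.} Regard a sieve $R$, that is, a downward closed
family of non-empty open sets, as a subpresheaf of the point. If every
member of $R$ lies in a chart of $\E$, then $N\U\times R\to R$ is a
weak equivalence. So $\E$ determines a morphism $R\to G$ in the
homotopy category, compatibly with passage to smaller sieves. Say that
two bundles \emph{agree} if they determine the same morphism on some
sieve containing a numerable cover. This is an equivalence relation
containing $\sim$. We show that it contains $\approx$.

Given a locally finite chain with covers $\U_n$, let $R$ consist of
those $V$ which lie in some $O_n$ and in a chart of every term of the
chain. It contains the numerable cover by the non-empty sets
$O_n\cap U^0\cap\cdots\cap U^n$ with $U^i\in\U_i$. For $V\in R$, form
the mapping telescope of the zigzag $N\U_0(V),N\U_1(V),\ldots$ of
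inclusions. Let $n(V)$ be the least $n$ with $V\subseteq O_n$. From
stage $n(V)$ on, the telescope is the product of $N\U_\infty(V)$ with a
half line. Let $T(V)$ be obtained by collapsing this part onto
$N\U_\infty(V)$, and put $T(V)=\emptyset$ for $V\notin R$.

Since $n(V)$ does not increase when $V$ shrinks, $T$ is a presheaf. For
$V\in R$, the simplicial set $T(V)$ is a finite telescope of weakly
contractible simplicial sets. So $T\to R$ is a weak equivalence. The
bundles $\E_n$ define a map $T\to F$ which is constant in the telescope
direction. Its composites with the natural maps $N\U_0\times R\to T$
and $N\U_\infty\times R\to T$ are the restrictions of $\E_0$ and
$\E_\infty$. Hence these two bundles agree.

\emph{Second step.} Let $\E$ and $\E'$ agree on $R$. By
Lemma~\ref{lem:common} we can refine both to a numerable cover $\V$
with charts in $R$. In the homotopy category, the two resulting maps
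$N\V\to F\to G$ both equal $N\V\to R\to G$. Since $N\V$ is cofibrant
and $G$ is fibrant, there is a homotopy
$H\co N\V\times\Delta^1_\bullet\to G$ between them. Under \textbf{K1}
this shows that the bundles are cohomologous.

\emph{Final step.} Assume \textbf{K2}. Factor $F\to G$ through the
mapping path object $Q=F\times_GG^{\Delta^1}$, which retracts onto $F$.
On stalks, $F\to G$ is a weak equivalence of Kan complexes, so $Q\to G$
is a trivial fibration on stalks. The ends of $H$ are already lifted to
$F\subseteq Q$. Suppose that the lift has been extended over
$\sk_{k-1}N\V\times\Delta^1_\bullet$. For each intersection of $k+1$
distinct charts, the lifting problem for
$\partial(\Delta^k_\bullet\times\Delta^1_\bullet)\subseteq
\Delta^k_\bullet\times\Delta^1_\bullet$ can be solved on the members of
an open cover of that intersection.

We now use~\cite[Lemma~7.2.3.5]{Lurie}. Given an open cover of a
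paracompact Hausdorff space and open covers of all intersections of
$k+1$ distinct members, it provides a refinement in which each
intersection of $k+1$ members with distinct carriers lies in a member
of the corresponding given cover. Order this refinement compatibly with
the carrier, and pull back $H$ and the partial lift. A nondegenerate
$k$-simplex with a repeated carrier already has a lift, by pullback.
For the others we restrict a local solution. Thus, after refining $\V$,
the lift extends over $\sk_kN\V\times\Delta^1_\bullet$.

Do this for $k=0,\ldots,m$ and retract to $F$. Since $F$ is
$m$-coskeletal, the result extends uniquely to a homotopy
$N\V\times\Delta^1_\bullet\to F$ with the given ends. The last
statement of the theorem follows from Proposition~\ref{prop:homotopy}.
\end{proof}

Let $\check H(X;Z_\bullet)$ be the colimit, over numerable covers, of
the sets of simplicial homotopy classes of maps from the unordered
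\v{C}ech complex to $Z_\bullet$.

\begin{Cor}
Assume \textbf{K1}. The classifying map gives a bijection
$\check H(X;Z_\bullet)\to[X,\|Z_\bullet\|]$ for all spaces $X$ if and
only if $Z_\bullet$ has transport over all spaces. In particular,
\[
\check H(X;\overline WG)\cong[X,\|\overline WG\|]
\]
for every simplicial topological group $G$ and every space $X$.
\end{Cor}

\begin{proof}
The presheaves given by the ordered and unordered \v{C}ech complexes of
$\U$ are both cofibrant replacements of the sieve generated by $\U$.
Since $F$ is fibrant, $\check H(X;Z_\bullet)$ is therefore the set of
numerable bundles modulo agreement. By the first two steps above and
Proposition~\ref{prop:homotopy}, agreement equals $\approx$. Now apply
Theorem~\ref{thm:universal}, Corollary~\ref{cor:chaincon} and
Theorem~\ref{thm:transport}. The last assertion follows because
$\overline WG$ has only one vertex.
\end{proof}

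\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

It remains to compare numerable bundles with arbitrary ones. If the
identity of $X$ factors up to homotopy through a paracompact Hausdorff
space, then $X$ is homotopy paracompact by \textbf{N1}. This includes
all spaces of CW homotopy type. The first uncountable ordinal is not
homotopy paracompact, since it is not paracompact and all its paths are
constant.

\begin{Thm}\label{thm:base}
For a space $X$ the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is homotopy paracompact.
\item[(2)] The map $\Conn_{Z_\bullet}(X)\to\Con_{Z_\bullet}(X)$ is
bijective for every $Z_\bullet$.
\item[(3)] This map is surjective whenever $Z_\bullet$ is the nerve of
a good topological category.
\end{itemize}
\end{Thm}

\begin{proof}
Assume (1). For any bundle $\E$ there is a map $f\simeq\id_X$ with
$f^*\E$ numerable, and $f^*\E$ is concordant to $\E$. This gives
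surjectivity.

For injectivity, let numerable bundles $\E$ and $\E'$ be connected by
finitely many arbitrary concordances. By compactness of $I$, there is
an open cover $\V$ of $X$ with the following property. For each
$V\in\V$ there is a finite open cover $\{J_{V,i}\}$ of $I$ such that
each $V\times J_{V,i}$ lies in a chart of each of the concordances.
Choose $f\simeq\id_X$ with $f^{-1}\V$ numerable. Products of partitions
of unity show that the sets $f^{-1}(V)\times J_{V,i}$ form a numerable
cover of $X\times I$. So all the concordances become numerable after
pullback along $f\times\id_I$, and $f^*\E$ is numerably concordant to
$f^*\E'$. Pulling back $\E$ and $\E'$ along the homotopy gives
numerable concordances from $\E$ to $f^*\E$ and from $\E'$ to $f^*\E'$.
This proves (2), and (2) implies (3).

Assume (3), and let $\U$ be an open cover of $X$ with a total order.
Take $Z_\bullet=U_\bullet$. This is the nerve of a topological
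category, and it is good because its degeneracies are inclusions of
summands. A $U_\bullet$-bundle over $Y$ has an underlying map $Y\to X$,
obtained by gluing the composites of the maps $\phi_\beta$ with
$\coprod U_\alpha\to X$. Concordant bundles have homotopic underlying
maps. The identity of $U_\bullet$ is a bundle with underlying map
$\id_X$. By (3) there is thus a numerable bundle over $X$ whose
underlying map $f$ is homotopic to $\id_X$. Each of its charts is the
disjoint union of the open sets
$\phi_\beta^{-1}(U_\alpha)\subseteq f^{-1}(U_\alpha)$. Splitting a
subordinate partition of unity accordingly shows that these sets form a
numerable cover. Hence $f^{-1}\U$ is numerable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Z_\bullet=\Delta2\C$. Part (a) is Theorem~\ref{thm:universal},
and (b) follows from (a) and Theorem~\ref{thm:base}. By
Theorem~\ref{thm:universal} and Corollary~\ref{cor:chaincon}, the
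classifying map induces a surjection from the $\approx$-classes onto
$[X,B]$. The three classes in (c) are closed under taking closed
subspaces and products with $I$. So Theorem~\ref{thm:transport} says
that this surjection is injective for all $X\in\X$ exactly when there
is transport over $\X$. This proves (c).

The first statement of (d) is Corollary~\ref{cor:three}. Over a compact
Hausdorff space all bundles and concordances are numerable, and
$\approx$ equals $\sim$. Hence the second statement follows from (c).

Finally, for a good simplicial space the quotient map
$\|Z_\bullet\|\to|Z_\bullet|$ is a homotopy
equivalence~\cite[Proposition~A.1]{Segal74}. Its composite with
$f_{\E,\psi}$ is $|\phi|$ preceded by a section of $|U_\bullet|\to X$.
Thus, in the situation of~\cite{BBK}, our bijection is the one given
there by geometric realization.
\end{proof}

\end{document}
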